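\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem*{Corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definitionx}{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\piet}{\pi_1^{\text{\rm\'et}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\divisor}{div}

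\begin{document}

\title{The Picard Schemes of Godeaux Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every positive characteristic, exactly which group schemes
occur as $\Pic^\tau$ of a numerical Godeaux surface.
They are $\ZZ/n$ and $\mu_n$ for $n\leq5$, $\alpha_p$ for $p\leq5$,
and four group schemes of order $8$ in characteristic $2$.
In particular, singular and supersingular Godeaux surfaces both exist in each of
the characteristics $2$, $3$ and $5$.
We also compute the fundamental groups and decide which of these group schemes
belong to surfaces that lift to the Witt ring.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

A \emph{numerical Godeaux surface} is a smooth minimal surface $S$ of general type with
$K_S^2=\chi(\OO_S)=1$.
Over the complex numbers these surfaces are sorted by the torsion subgroup of their
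Picard group, which is cyclic of order at most $5$ by Miyaoka \cite{miy} and Reid \cite{reid}.
Over an algebraically closed field $k$ of characteristic $p>0$, this role is played by the finite
group scheme $\Pic^\tau(S)$, which need not be reduced.
Liedtke \cite{lie} showed that $h^1(\OO_S)\leq1$ and introduced the following terms.

\begin{Definitionx}
The surface $S$ is \emph{classical} if $H^1(\OO_S)=0$.
A non-classical $S$ is \emph{singular} if Frobenius acts bijectively on $H^1(\OO_S)$,
that is, if $\mu_p\subseteq\Pic^\tau(S)$.
Otherwise $\alpha_p\subseteq\Pic^\tau(S)$, and $S$ is \emph{supersingular}.
\end{Definitionx}

The main theorem of \cite{lie} says that a non-classical surface forces $p\leq5$.
For $p=5$, Liedtke proved that $\Pic^\tau$ is then $\mu_5$ or $\alpha_5$ and realised $\alpha_5$.
Earlier, Miranda \cite{mir} had realised $\mu_5$ and Lang \cite{lang} had realised $\ZZ/5$.
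For $p=2$ and $p=3$, both existence and the shape of the Picard scheme are left open in \cite{lie}.
We settle both questions, for classical and non-classical surfaces and for all $p$.

\begin{MainTheorem}
A group scheme over $k$ is isomorphic to $\Pic^\tau$ of a numerical Godeaux surface
if and only if it appears in the following table, where $1\leq n\leq5$.
\[
\begin{array}{c|c|c|c}
 &\text{classical}&\text{singular}&\text{supersingular}\\ \hline
p\geq7&\ZZ/n&-&-\\
p=5&\ZZ/n&\mu_5&\alpha_5\\
p=3&\ZZ/n&\mu_3&\alpha_3\\
p=2&\ZZ/n,\ \ (\ZZ/2)^3&\mu_2,\ \ \mu_4&
\alpha_2,\ \ \alpha_8,\ \ \alpha_4\times\ZZ/2,\ \ \alpha_2\times(\ZZ/2)^2
\end{array}
\]
\end{MainTheorem}

\begin{Corollaryx}
Singular Godeaux surfaces exist over $k$ if and only if $p\leq5$.
The same holds for supersingular Godeaux surfaces.
\end{Corollaryx}

The model for such a statement is the theorem of Bombieri and Mumford \cite{bm}
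that $\Pic^\tau$ of an Enriques surface runs through all group schemes of order $2$.
For Godeaux surfaces the answer is less uniform.
No group scheme of order $4$ containing $\alpha_2$ occurs, whereas the order $8$ does occur,
although it is impossible in characteristic zero.
The list has the following consequences.

\begin{Theoremx}
The \'etale fundamental group of a numerical Godeaux surface is cyclic of order at most $5$,
and it is trivial for supersingular surfaces.
The group schemes that occur for surfaces lifting to the Witt ring $W(k)$ are exactly $\ZZ/n$
and $\mu_n$ with $n\leq5$.
Surfaces with $\Pic^\tau$ of order $8$ have no lifting to characteristic zero.
\end{Theoremx}

Necessity in the Main Theorem is Theorem \ref{necessary}.
Most of the work goes into existence, which is contained in
Theorems \ref{cyclic}, \ref{alpha} and \ref{eight}.
The group schemes $\ZZ/n$ and $\mu_n$ are realised in all characteristics at once,
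by smoothing a non-normal surface attached to an elliptic curve with an endomorphism of degree $2$.
The remaining ones come from explicit quotients by vector fields.
No computer calculation is used.
We do not classify the surfaces with a given Picard scheme.
\medskip

Here is how this relates to other work.
Kim \cite{kim} bounded the order of the torsion group by $5$ for $p\geq5$, and
Lee and Nakayama \cite{ln} constructed algebraically simply connected classical surfaces in every
characteristic.
Reid \cite{reidto} placed the three group schemes of order $5$ in one family of Godeaux surfaces.
We believe that his computer-assisted constructions extend to $3$-torsion, so we claim no priority
for the mere existence of examples in characteristic $3$.

Over the complex numbers, our non-normal surfaces are special members of the type $(E_+)$ of
Franciosi, Pardini and Rollenske \cite{fpr}.
Fantechi, Franciosi and Pardini \cite{ffp} proved that the semi-smooth members of this type are
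unobstructed and smoothable.
They left open the local structure of the moduli space at the special members, and whether
the fundamental group can grow under smoothing when its order is $1$ or $2$.
We show that the special members are unobstructed in every characteristic and that $\Pic^\tau$
does not change when they are smoothed.
Further debts, notably to Ekedahl \cite{ek}, are indicated where they arise.

\section{Numerical Godeaux surfaces}

This section fixes notation and provides three tools.
They concern curves of degree one, a criterion for rational double points,
and the behaviour of $\Pic^\tau$ in families.
\medskip

Our starting point is \cite[Proposition 1.1]{lie}.

\begin{Proposition}[Liedtke]\label{basic}
A numerical Godeaux surface $S$ satisfies $b_1(S)=0$, $h^1(\OO_S)=p_g(S)\leq1$ and $|\piet(S)|\leq6$.
\qed
\end{Proposition}

Let $X$ be the canonical model of $S$, and write $K=K_X$ and $P_2=h^0(2K)$.
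The singularities of $X$ are rational, so numerically trivial line bundles on $S$ descend to $X$,
together with their infinitesimal deformations. Hence
\[
P:=\Pic^\tau(S)=\Pic^\tau(X).
\]
By Proposition \ref{basic} the group scheme $P=P^0\times P(k)$ is finite, and
$P^0\cong\Spec k[t]/(t^m)$ as a scheme, where $m$ is a power of $p$.
Numerical equivalence is denoted by $\equiv$.

\begin{Lemma}\label{curve}
An effective Cartier divisor $C\equiv K$ on $X$ is an integral Gorenstein curve of arithmetic genus $2$.
Moreover:
\begin{enumerate}
\item A line bundle of degree $1$ on $C$ has $h^0\leq1$, and the divisor of a non-zero section
is a smooth point.
\item Two distinct, linearly equivalent effective Cartier divisors of degree $2$ on $C$ are canonical.
\item The Abel map $C^{\rm sm}\to\Pic(C)$ pulls back a non-zero invariant $1$-form to
the restriction of a non-zero section of $\omega_C$.
\end{enumerate}
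\end{Lemma}

\begin{proof}
The curve is integral because $K$ is an ample Cartier divisor with $KC=1$, and adjunction gives the genus.
A pencil of degree $1$ would force $C\cong\PP^1$, which gives (1).
Riemann--Roch gives (2).
For (3), the tangent map at $q$ is the boundary map $H^0(\OO_q(q))\to H^1(\OO_C)$,
whose Serre dual evaluates sections of $\omega_C$ at $q$.
\end{proof}

\begin{Lemma}\label{rdp}
Let $V$ be a normal projective Gorenstein surface with $\chi(\OO_V)\leq1$ that is rationally dominated
by a smooth projective surface with $b_1=0$.
Then $\chi(\OO_V)=1$ and $V$ has at worst rational double points.
\end{Lemma}

\begin{proof}
Let $f:\tilde V\to V$ be a resolution. The Albanese variety of $\tilde V$ is trivial, so $b_1(\tilde V)=0$.
Thus $\tilde V$ is rational, or it has a minimal model with nef canonical class,
on which $12\chi=K^2+2+b_2>0$.
In both cases $1\leq\chi(\OO_{\tilde V})=\chi(\OO_V)-h^0(R^1f_*\OO_{\tilde V})$.
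Hence $\chi(\OO_V)=1$, and the singularities are rational and Gorenstein.
\end{proof}

The next argument is familiar from the moduli theory of Enriques surfaces, cf.\ \cite{ehs}.

\begin{Lemma}\label{flat}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field, and let
$\cX\to\Spec R$ be a flat projective family of geometrically integral surfaces with $\chi(\OO)=1$.
If $\Pic^\tau(\cX/R)$ is finite over $R$, then it is flat over $R$.
\end{Lemma}

\begin{proof}
On the special fibre we have $h:=h^1(\OO)=h^2(\OO)$.
By the obstruction theory of line bundles, the local ring of $\Pic^\tau(\cX/R)$ at a closed point has the form
$R[[t_1,\dots,t_h]]/(f_1,\dots,f_h)$.
By finiteness, the $f_i$ and a uniformiser of $R$ form a system of parameters, hence a regular sequence.
\end{proof}

\section{The possible Picard schemes}

We now show that $P$ appears in the table of the Main Theorem.
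There are two cases, according to whether Kodaira vanishing holds for all line bundles $L\equiv K$.
If it fails, we compute $P$ by descent from an inseparable cover.
If it holds, we embed $P$ into the Jacobian of a curve of genus $2$.

\begin{Theorem}\label{necessary}
For a numerical Godeaux surface one of the following holds.
\begin{enumerate}
\item $P_2=2$, and $P$ is $\ZZ/n$ or $\mu_n$ with $n\leq5$, or $\alpha_p$ with $p\leq5$.
\item $P_2=3$, $p=2$, and $P\cong\alpha_{2^i}\times(\ZZ/2)^{3-i}$ with $0\leq i\leq3$.
\end{enumerate}
\end{Theorem}

This follows from Propositions \ref{nonvanishing} and \ref{vanishing}.
We begin with the descent computation.
Let $p=2$ and let $\pi:Z\to V$ be a flat double cover of integral projective surfaces that is locally
of the form $z^2=f$.
Put $L=\pi_*\OO_Z/\OO_V$. The local operators $\partial/\partial z$ glue to maps
$D:\pi^*L^{n}\to\pi^*L^{n+1}$.

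\begin{Lemma}\label{descent}
If $\Pic^\tau(Z)=0$, then $\Pic^\tau(V)$ is the subgroup scheme $\{\ell:\ell^2=D\ell\}$ of the
vector group $H^0(Z,\pi^*L)$.
\end{Lemma}

\begin{proof}
Let $A$ be a local $k$-algebra.
The global units of $Z_A$ are constant, so $\Pic^\tau(V)(A)$ is the group of descent data on $\OO_{Z_A}$.
The ideal of the diagonal in $Z\times_VZ$ has square zero and is isomorphic to $\pi^*L$,
with local generator $\epsilon=z_2-z_1$.
Thus a descent datum is a unit $1+\ell\epsilon$ with $\ell\in H^0(\pi^*L)\otimes A$, subject to
\[
(1+\ell\epsilon_1)\bigl(1+(\ell+\epsilon_1D\ell)\epsilon_2\bigr)=1+\ell(\epsilon_1+\epsilon_2).
\]
This equation says $\ell^2=D\ell$.
\end{proof}

\begin{Proposition}\label{nonvanishing}
If $H^1(X,L^{-1})\neq0$ for some $L\equiv K$, then case (2) of Theorem \ref{necessary} holds.
\end{Proposition}

\begin{proof}
The first step is Ekedahl's, see \cite[Theorem II.1.7]{ek}.
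Since $H^1(L^{-n})=0$ for $n\gg0$, there is a power $M=L^{p^e}$ and a non-zero class in $H^1(M^{-1})$
that is killed by Frobenius.
It defines a non-trivial torsor $\pi:Z\to X$ under the Frobenius kernel of $M^{-1}$,
locally given by $z^p=f$.
A rational section of $\pi$ would extend over the normal surface $X$, so $Z$ is integral.
The sheaf $\pi_*\OO_Z$ has a filtration with quotients $\OO_X,M,\dots,M^{p-1}$, and
$\omega_Z=\pi^*(\omega_X\otimes M^{1-p})$.
Hence $\chi(\OO_Z)\geq p$, and so $h^0(\omega_Z)>0$.
This forces $p=2$, $M=L$ and $\omega_Z\cong\OO_Z$.

It follows that $\chi(\OO_Z)=2$ and $h^1(\OO_Z)=0$.
A numerically trivial line bundle on $Z$ has $\chi=2$, so it or its inverse has a section, and it is trivial.
Thus $\Pic^\tau(Z)=0$.

Put $H=\pi^*L$ and $r=h^0(H)$, and consider
\[
0\to L\to\pi_*H\xrightarrow{\,D\,}L^2\to0 .
\]
We have $\chi(H)=3$ and $h^2(H)=0$, so $r\geq3$. As $\chi(L)=1$, we also get
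\[
h^0(L^2)\leq r-h^0(L)+h^1(L)=r-1+h^2(L)\leq r.
\]
On the other hand, squaring is a semilinear injection $H^0(H)\to H^0(L^2)$.
Therefore it is bijective and $h^2(L)=1$. So $L\cong\omega_X$ and $P_2=r$.

Suppose $r\geq4$. On a resolution of $Z$, write the pull-back of $|H|$ as a moving part $H_1$ plus a
fixed part $H_2$.
If the image of the associated map were a curve, we would get $2=H^2\geq HH_1\geq r-1$.
So the image is a surface, and $2=H^2\geq HH_1\geq H_1^2\geq r-2\geq2$.
Then $H_2=0$ by the index theorem, there are no base points, and $Z$ maps finitely and birationally onto
an integral quadric in $\PP^3$.
Such a quadric is normal, hence isomorphic to $Z$, contradicting $\omega_Z\cong\OO_Z$.
Thus $r=3$.

By Lemma \ref{descent}, and since every $D\ell$ is a square, $P$ is a subgroup scheme of $\GG_a^3$
with equations $m_i^2=\sum_jc_{ij}m_j$. So it has order $8$ and is killed by $2$.
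As $\dim\Lie P\leq1$, one of the coordinates embeds $P^0$ into $\GG_a$, whence $P^0\cong\alpha_{2^i}$.
\end{proof}

\begin{Proposition}\label{vanishing}
If $H^1(X,L^{-1})=0$ for all $L\equiv K$, then case (1) of Theorem \ref{necessary} holds.
\end{Proposition}

\begin{proof}
Riemann--Roch gives $P_2=2$, and it gives a curve $C_a\in|K+a|$ for every non-zero $a\in P(k)$.
Let $C\equiv K$ be any effective Cartier divisor.
By hypothesis, $H^0(\OO_X(a))\to H^0(\OO_C(a))$ is surjective for all $a\in P(k)$, and
$H^1(\OO_X)\to H^1(\OO_C)$ is injective.
Hence restriction is a closed embedding $P\to\Pic^0(C)$.
\smallskip

\emph{Step 1: classical surfaces.}
Here the ideas are those of \cite{miy,reid}.
Let $n=|P|>1$. Choose $\sigma\neq0$ such that the number $s$ of solutions of $2a=\sigma$ is at most $1$;
for $n$ even, take $\sigma\notin2P$.
For $a\neq0,\sigma$, the points $q_a=C_a\cap C_\sigma$ are pairwise distinct, and $q_a+q_b$ is canonical on
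$C_\sigma$ only if $a+b=\sigma$.
By Lemma \ref{curve}(2), an unordered pair $\{a,b\}$ with $a+b\neq\sigma$, where $a=b$ is allowed,
is determined by its sum.
There are $((n-2)^2-s)/2$ such pairs and $n-1$ possible sums, so $n\leq5$.
The group $(\ZZ/2)^2=\{0,\sigma,a,b\}$ is excluded by $a+a=b+b=0$.
\smallskip

From now on $X$ is non-classical, so $m\geq p$. Let $C$ be the curve in $|K|$, and let $\cP$ be a
Poincar\'e bundle on $X\times P$.
The two-dimensional group $\Pic(C)$ has a non-zero invariant $1$-form that kills $\Lie P$, and
this form pulls back to zero on every coset of $P$.
Let $\eta\in H^0(\omega_C)$ be the corresponding non-zero section. We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $T\cong\Spec k[t]/(t^r)$ be a closed subscheme of $P$. Suppose that
$\omega_X\otimes\cP$ has a section on $C\times T$ that is non-zero modulo $t$.
Then its divisor defines an isomorphism of $T$ onto a subscheme $rq\subset C^{\rm sm}$.
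The form $\eta$ vanishes at $q$ to order at least $r-1$, and to order at least $r$ if $p\mid r$.
\end{itemize}
Indeed, the divisor is a relative Cartier divisor of degree $1$, that is, a morphism $T\to C^{\rm sm}$.
Its composite with the Abel map is the embedding of $T$ into the coset $K|_C+P$.
So $\eta$ maps to zero in $\Omega_T=k[t]\,dt/(t^r,rt^{r-1})$.
\smallskip

\emph{Step 2: $P$ is connected.}
Suppose $0\neq a\in P(k)$. Restriction to $C$ is injective on $H^0(K+a)$, so $h^0(K+a)=1$ and $h^1(K+a)=0$.
The section therefore extends over $T=a+P^0$.
By $(*)$, $\eta$ vanishes to order at least $m\geq2$ at $q=C_a\cap C$.
So $2q$ is canonical on $C$, which means $2a=0$.

Now work on $C_a$, whose canonical class is $2K+a$.
Here $K$ restricts to $q$, so by Riemann--Roch $K+a$ restricts to the class of a point $q'\neq q$.
As $2q\sim2q'$, the divisor $2q$ is canonical on $C_a$.
Then $a$ is trivial on $C_a$, a contradiction.
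\smallskip

\emph{Step 3: $m\leq5$.}
We may assume $m\geq4$. Write $P=\Spec A$ with $A=k[t]/(t^m)$.
Since $h^i(\omega_X)=1$ for $i=0,1,2$, the cohomology of $\omega_X\otimes\cP$ is computed, after any base change,
by a complex
\[
A\xrightarrow{\,d^0\,}A\xrightarrow{\,d^1\,}A,\qquad d^0,d^1\in(t).
\]
The sheaf $\cP/t^2$ is a non-split extension of $\OO_X$ by $\OO_X$.
By Serre duality $h^2(\omega_X\otimes\cP/t^2)=1$, so $d^1\notin(t^2)$, and hence $d^0\in(t^{m-1})$.
Thus the equation of $C$ extends to a section $s$ of $\omega_X\otimes\cP/t^{m-1}$.

On $C$ we can write $s=ts'$, where $s'$ is a section over $T=\Spec k[t]/(t^{m-2})$.
It is non-zero modulo $t$, since otherwise $s$ divided by the equation of $C$ would trivialise $\cP/t^2$.
By $(*)$, $\eta$ vanishes at some point $q$ to order at least $m-3$.
As $\deg\omega_C=2$, we get $m\leq5$.
\smallskip

\emph{Step 4: the structure of $P$.}
If $m$ is prime, then $P$ is $\mu_p$ or $\alpha_p$. There remains the case $m=4$, $p=2$.
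Let $G$ be the Cartier dual of $P$, and let
$\chi=1+at+bt^2+\cdots\in\OO(G)\otimes A$ be the universal character.
Then $a$ is primitive and spans $\Hom(G,\GG_a)=\Lie P$, and the coproduct of $b$ is
$b\otimes1+a\otimes a+1\otimes b$.
If $a^2\neq0$, then $P$ contains no $\alpha_2$. So it is of multiplicative type, and $P\cong\mu_4$.

Suppose $a^2=0$. Then $b^2$ is primitive, so $b^2=ca$ with $c\in k$.
Let $\pi:Y\to X$ be the $G$-torsor for which $\cP$ is the $\chi$-eigensheaf of $\pi_*\OO_Y\otimes A$.
Write $s=x_0+x_1t+x_2t^2$ with $x_i\in H^0(\pi^*\omega_X)$. The coaction is
\[
x_0\mapsto x_0,\qquad x_1\mapsto x_1+ax_0,\qquad x_2\mapsto x_2+ax_1+bx_0.
\]
Hence $x_0^2$, $x_1^2$ and $x_2^2+cx_0x_1$ are invariant and define sections of $2K$.

The section $x_0$ is the equation of $C$.
Over $C$, the section $x_1$ descends and is the equation of $q$.
Over $q$, the section $x_2$ descends. It is non-zero there, since otherwise $s'=x_1+x_2t$ would define
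a constant map $T\to C$, contrary to $(*)$.
So our three sections are linearly independent, contradicting $P_2=2$.
\end{proof}

\section{Fundamental groups and liftings}

Before turning to examples we draw two consequences of Theorem \ref{necessary}.
The first extends the computation of $\piet$ in \cite[Theorem 4.1]{lie} to all characteristics.

\begin{Proposition}
The group $\piet(S)$ is the group of $k$-points of the Cartier dual of $P$.
In particular, it is cyclic of order at most $5$, and trivial if $S$ is supersingular.
\end{Proposition}

\begin{proof}
We have $\Hom(\piet(S),\ZZ/n)=\Hom(\mu_n,P)$ for all $n$.
By Proposition \ref{basic} and Theorem \ref{necessary}, it is enough to exclude a non-abelian group of order $6$.
In that case the universal cover has $K^2=\chi=6$, and $p_g=5$ by Noether's inequality.
By \cite[Section 2]{liehor}, the canonical map of a minimal surface of general type with $K^2=2p_g-4$ is
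a morphism of degree $2$ onto a surface of minimal degree.
Here the image is a smooth cubic scroll or a cubic cone in $\PP^4$.
A deck transformation of order $3$ fixes a point of it, on the directrix or at the vertex.
In the canonical model of the cover there are at most two points above this one, and so they are fixed too.
But that model is \'etale over $X$, because the fibres of $S\to X$ are simply connected.
This is a contradiction.
\end{proof}

By a lifting of $S$ we mean a smooth projective scheme over a discrete valuation ring of characteristic zero
whose special fibre is $S$, possibly after a field extension.

\begin{Proposition}
If $P$ has order $8$, then $S$ has no lifting.
If $P\cong\alpha_p$, then $S$ has no lifting to $W(k)$.
\end{Proposition}

\begin{proof}
We may assume that the base ring is complete with algebraically closed residue field.
The geometric generic fibre of a lifting is a numerical Godeaux surface.
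The relative $\Pic^\tau$ is proper with finite fibres, hence finite, and it is flat by Lemma \ref{flat}.
So its order is at most $5$ by \cite{miy}.
By \cite{to}, a lifting of $\alpha_p$ requires a factorisation of $p$ into two non-units, and $W(k)$ has none.
\end{proof}

\section{Classical and singular examples}

In this section we realise $\ZZ/n$ and $\mu_n$.
We first construct a non-normal surface with the desired Picard scheme.
Then we show that it can be smoothed, and finally that smoothing does not change $\Pic^\tau$.

\begin{Theorem}\label{cyclic}
Let $G$ be $\ZZ/n$ or $\mu_n$ with $1\leq n\leq5$.
There exists a numerical Godeaux surface $S$ over $k$ with $\Pic^\tau(S)\cong G$, with $K_S$ ample and with
$H^2(T_S)=0$. In particular, $S$ lifts to $W(k)$.
\end{Theorem}

\begin{Lemma}\label{cm}
There is an elliptic curve $(E,o)$ over $k$ with an endomorphism $\phi$ of degree $2$ whose dual satisfies
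$\ker(1-\hat\phi)\cong G$.
\end{Lemma}

\begin{proof}
The roots of $T^2-(3-n)T+2$ are imaginary quadratic integers.
Curves with complex multiplication have potentially good reduction, so there is a curve $E$ over $k$ with an
endomorphism $\phi$ having this characteristic polynomial.
Then $1-\phi$ has degree $n$ and trace $n-1$.
These are coprime, so neither $1-\phi$ nor $1-\hat\phi$ is divisible by an integer greater than $1$,
and at least one of them is separable.
That one has kernel $\ZZ/n$, and its dual has kernel $\mu_n$.
Exchange $\phi$ and $\hat\phi$ if necessary.
\end{proof}

The bundle $\phi_*\OO_E(o)$ has rank $2$, degree $1$ and no $H^1$. Its section $1$ vanishes nowhere.
So it is a non-split extension of a line bundle of degree $1$ by $\OO_E$.
On the ruled surface
\[
\rho:\bar X=\PP(\phi_*\OO_E(o))\to E
\]
this section defines an ample curve $E_1\in|\OO(1)|$, which is a section of $\rho$ with $E_1^2=1$.
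The surjection $\phi^*\phi_*\OO_E(o)\to\OO_E(o)$ embeds $E$ as a curve $E_2\subset\bar X$ with
$\rho|_{E_2}=\phi$.
The curves $E_1$ and $E_2$ meet transversally in one point, the origin of both.
If $\Phi$ denotes a fibre of $\rho$, then
\[
E_2\equiv2E_1-\Phi\equiv-K_{\bar X},\qquad E_2^2=0 .
\]

Let $\Delta=E_1+E_2$, and map $\Delta$ to $E$ by the identity on each component.
Let $\nu:\bar X\to X_0$ be the pinching of $\bar X$ along this map \cite{fer}.
We regard $E$ as a curve on $X_0$.
Along $E\setminus\{o\}$ the surface $X_0$ has normal crossings.
At $o$ choose formal coordinates $x,y$ on $\bar X$ with $E_1=\{y=0\}$ and $E_2=\{x=0\}$, such that $x|_{E_1}$ and
$y|_{E_2}$ are the same parameter on $E$.
Then $\hat\OO_{X_0,o}=k[[x+y]]+xy\,k[[x,y]]$, that is,
\begin{equation}\label{local}
\hat\OO_{X_0,o}=k[[t,u,v]]/(v^2-tuv+u^3),\qquad t=x+y,\quad u=xy,\quad v=x^2y.
\end{equation}
So $X_0$ is an integral surface with hypersurface singularities.

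\begin{Lemma}\label{pinched}
The sheaf $\omega_{X_0}$ is ample, $K_{X_0}^2=\chi(\OO_{X_0})=1$, and $\Pic^\tau(X_0)\cong G$.
\end{Lemma}

\begin{proof}
We have $N:=\nu^*\omega_{X_0}=\omega_{\bar X}(\Delta)\equiv E_1$, and
$\chi(\OO_{X_0})=\chi(\OO_{\bar X})+\chi(\OO_E)-\chi(\OO_\Delta)=1$.
By \cite{fer}, a line bundle on $X_0$ is a pair of line bundles on $\bar X$ and $E$ with an
isomorphism of their pull-backs to $\Delta$. The same holds after base change to any $k$-algebra.
Global functions on $\bar X$, $E$ and $\Delta$ are constant, so
$\Pic(X_0)=\Pic(\bar X)\times_{\Pic(\Delta)}\Pic(E)$ as group schemes.
The two maps to $\Pic^0(\Delta)=E\times E$ are $a\mapsto(a,\hat\phi a)$ and $b\mapsto(b,b)$.
Hence $\Pic^\tau(X_0)=\ker(1-\hat\phi)$.
\end{proof}

\begin{Remark}
Table 1 in the arXiv version of \cite{fpr} lists the complex surfaces with ``reducible polarisation''
as simply connected, which appears to disagree with Lemma \ref{pinched} for $n>1$.
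We take only the construction from that article.
\end{Remark}

The deformation theory of $X_0$ is controlled by the next statement.
We abbreviate $\Omega=\Omega^1_{X_0}$ and $\omega=\omega_{X_0}$.

\begin{Proposition}\label{obstruction}
Let $q\in E$ be a closed point with ideal sheaf $\mm_q\subset\OO_{X_0}$.
Then $\Hom(\mm_q^2,\Omega\otimes\omega)$ is zero if $q\neq o$, and at most one-dimensional if $q=o$.
In particular, $H^0(\Omega\otimes\omega)=0$.
\end{Proposition}

\begin{proof}
We first determine the torsion subsheaf $\cT\subset\Omega$.
Let $A$ be a complete local ring of $X_0$, with equation $f$, Jacobian ideal $J$ and normalisation $\bar A$.
The torsion of $A^3/A\,df$ is $(A:J)\,df/A\,df$.
The ideal $J$ lies in the conductor and equals it away from $o$, so $(A:J)=\bar A$.
Thus $\cT$ is a line bundle on $E$, generated at $o$ by $x\,df$.

Away from $o$ write $f=f_1f_2$, where $f_i$ vanishes on the branch containing $E_i$.
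Then $\cT$ is generated by $f_2\,df_1$, and $f_2\,df_1\mapsto f_1\otimes f_2$ identifies it with the tensor
product of the conormal bundles of $E_2$ and $E_1$.
In the coordinates \eqref{local} and for $t\neq0$ we may take $f_1\equiv v-tu=-xy^2$ and $f_2\equiv v=x^2y$
modulo $(u,v)^2$.
Since $x$ restricts to $t$ on $E_1$ and to $0$ on $E_2$, the generator $x\,df=t\,f_2\,df_1$ corresponds to
$-t^5\,x\otimes y$. Therefore
\[
\deg\cT=-E_1^2-E_2^2-5=-6,\qquad\deg(\cT\otimes\omega)=-5.
\]
A homomorphism $\mm_q^2\to\cT\otimes\omega$ factors through $\OO_E(-2q)$, and so it is zero.

A homomorphism $\mm_q^2\to\Omega\otimes\omega$ gives a section of $\Omega\otimes\omega$ away from $q$.
Its pull-back extends to a section of $\Omega^1_{\bar X}\otimes N$, which determines the homomorphism by
what we have just seen.
The bundle $\Omega^1_{\bar X/E}\otimes N$ has degree $-1$ on $\Phi$. So this section is
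$\rho^*\eta\otimes s$, where $\eta$ is a fixed non-zero $1$-form on $E$ and $s\in H^0(N)$.
Writing $N=\OO(1)\otimes\rho^*M$ with $\deg M=0$, we get $h^0(N)=h^0(\OO_E(o)\otimes\phi^*M)=1$.
This proves the assertion for $q=o$.

Let $q\neq o$ and suppose $s\neq0$. Trivialising $\omega$ at $o$, we obtain
\[
s\,\rho^*\eta=h_1\,dt+h_2\,du+h_3\,dv\qquad\text{with }h_i\in\hat\OO_{X_0,o}.
\]
At the point $x=y=0$, the differential of any element of $\hat\OO_{X_0,o}$ is a multiple of $dt$.
So the exterior derivative of the right hand side vanishes there, and hence so does $ds\wedge\rho^*\eta$.
On the other hand, $s$ vanishes at this point, because $N|_{E_1}\cong\OO_E(o)$.
Its divisor has degree $1$ on the ample curve $E_1$ and on $\Phi$, so it is a section of $\rho$.
Thus $ds\wedge\rho^*\eta$ does not vanish at this point, a contradiction.
\end{proof}

\begin{Proposition}\label{smoothing}
The surface $X_0$ is a fibre of a flat projective family over a smooth curve whose general fibre is a
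numerical Godeaux surface with ample canonical class and $H^2(T)=0$.
\end{Proposition}

\begin{proof}
The sheaf $\Omega$ has local projective dimension at most $1$.
So Serre duality gives $\Ext^2(\Omega,\mathcal F)^\vee=\Hom(\mathcal F,\Omega\otimes\omega)$ for coherent $\mathcal F$.
By Proposition \ref{obstruction}, $\Ext^2(\Omega,\OO_{X_0})=0$, and $X_0$ is unobstructed.
As $\omega$ is ample, the versal deformation is algebraisable.
We get a flat projective family $\cX\to B$ over a smooth variety of some dimension $b$, with fibre $X_0$ over a
point $0$ and with surjective Kodaira--Spencer map $T_0B\to\Ext^1(\Omega,\OO_{X_0})$.

For $q\in E$ let $c_q$ be the dimension of the cokernel of
\[
T_0B\to\Ext^1(\Omega,\OO_{X_0}/\mm_q^2)\cong\OO_{X_0,q}/(\mm_q^2+J).
\]
This cokernel embeds into $\Ext^2(\Omega,\mm_q^2)$. So $c_q=0$ for $q\neq o$, and $c_o\leq1$.

Let $\Sigma\subset\cX$ be the relative singular scheme.
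Formally at $q$, the family is a hypersurface $F=0$ in $\mathbb A^3\times B$, and $\Sigma$ is defined by $F$
and its three partial derivatives along $\mathbb A^3$.
The differential of these four functions sends a tangent vector $\theta$ to the $1$-jet of $\theta F$ along
$\mathbb A^3$, so it has rank $4-c_q$. Hence
\[
\dim T_q\Sigma=b-1+c_q.
\]
Thus $\dim_q\Sigma<b$ for $q\neq o$.
If $\dim_o\Sigma\geq b$, then $\Sigma$ is smooth of dimension $b$ near $o$, and so at other points of $E$,
which is impossible.
Since $\Sigma$ is proper over $B$, it does not dominate $B$. So the general fibre is smooth.

Ampleness of $\omega$ and the values of $K^2$ and $\chi$ persist near $0$.
The sheaf $\Omega^1_{\cX/B}$ is flat over $B$ near $0$, since the fibres are reduced local complete intersections.
So the vanishing of $H^0(\Omega\otimes\omega)$ persists too, and on a smooth fibre it means $H^2(T)=0$.
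Now restrict to a general curve through $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
It suffices to show that the geometric generic fibre of this family has $\Pic^\tau\cong G$,
since the same then holds for a general closed fibre.
Complete the base at $0$ and make a finite extension.
We obtain a family $\cX$ over $R=k[[\epsilon]]$ such that all numerically trivial line bundles on the geometric
generic fibre are defined over $k((\epsilon))$.
The scheme $\cX$ is normal with hypersurface singularities.
We claim that each of these line bundles extends to $\cX$.

Represent it by a Weil divisor $W$ on $\cX$ without vertical component.
The line bundle is torsion and $X_0$ is a principal prime divisor, so $rW=\divisor(h)$ for some $r>0$ and some
rational function $h$.
The completed local ring of $\cX$ at the generic point of $E$ is
\[
\kappa[[f_1,f_2,\epsilon]]/(f_1f_2-\epsilon^e)=\kappa[[\xi^e,\zeta^e,\xi\zeta]],\qquad\kappa=k(E),
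\]
for some $e\geq1$.
There $W$ is cut out by an element of $\kappa[[\xi,\zeta]]$ that is homogeneous, say of degree $j$, for the
$\ZZ/e$-grading with $\deg\xi=1$ and $\deg\zeta=-1$.

Consider the numerically trivial $\QQ$-divisor $\frac1r\divisor(h|_{\bar X})$.
Its coefficients along $E_1$ and $E_2$ are $j/e$ and $-j/e$ modulo $\ZZ$, in some order.
All its other coefficients are integers, since $\cX$ is regular away from $E$.
Intersecting with $\Phi$, and using $E_1\Phi=1$ and $E_2\Phi=2$, we find $j/e\in\ZZ$.
So $W$ is Cartier at the generic point of $E$, and hence outside finitely many closed points.
The Picard group of the punctured spectrum of a three-dimensional local complete intersection is
torsion free, see \cite{dao} for hypersurfaces and \cite[Theorem 1.1.3]{cs} in general.
Thus $W$ is Cartier, which proves the claim.

The scheme $\Pic^\tau(\cX/R)$ is separated and quasi-finite over the complete ring $R$, and by the claim every
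point of its generic fibre specialises.
So it is finite, and it is flat by Lemma \ref{flat}.
Its special fibre is $G$ by Lemma \ref{pinched}.
As $G$ or its Cartier dual is \'etale, we conclude that $\Pic^\tau(\cX/R)\cong G_R$.
\end{proof}

\section{Supersingular examples and examples of order eight}

The remaining group schemes are unipotent, and we realise them by taking quotients by vector fields.
For $\alpha_2$ and $\alpha_3$ we construct a quotient with $\chi=2$ and lower its invariants by resolving an
elliptic singularity.
The complete intersections involved are of the types used over the complex numbers in \cite{reid} and \cite{mur}.
In all cases Lemma \ref{rdp} spares us the analysis of the other singularities.

\begin{Theorem}\label{alpha}
For $p=2,3,5$ there exists a numerical Godeaux surface with $\Pic^\tau\cong\alpha_p$.
\end{Theorem}

For $p=5$ this is \cite[Theorems 4.1 and 5.4]{lie}. For $p=2,3$ we use the following criterion.

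\begin{Lemma}\label{criterion}
Let $V'$ be a normal, unirational, projective Gorenstein surface with $\chi(\OO_{V'})=2$, $K_{V'}^2=d+1$ and
$\alpha_p\subseteq\Pic(V')$.
Let $\beta:V\to V'$ be a projective birational morphism from a Gorenstein surface that is an isomorphism away
from one point of $V'$.
Suppose that the fibre over this point is the support of an integral Cartier divisor $\Gamma$ of arithmetic
genus $1$, and that
\[
\Gamma^2=-d,\qquad K_V=\beta^*K_{V'}-\Gamma,\qquad h^0(2K_V)=2 .
\]
Then the minimal resolution $S$ of $V$ is a numerical Godeaux surface with $\Pic^\tau(S)\cong\alpha_p$.
\end{Lemma}

\begin{proof}
The surface $V$ is regular at the generic point of $\Gamma$, hence normal.
As $R^1\beta_*\OO_V$ surjects onto $H^1(\OO_\Gamma)$, we have $\chi(\OO_V)\leq1$.
By Lemma \ref{rdp}, $V$ has only rational double points, and $\chi(\OO_S)=K_S^2=1$ and $P_2(S)=2$.
So $S$ is not ruled, and its minimal model has $K^2\geq1$ and is of general type.
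On this model $P_2\geq1+K^2$, so $S$ is already minimal.
Since $V'$ is normal, $\Pic(V')$ embeds into $\Pic(S)$.
Finally, the only group scheme in Theorem \ref{necessary}(1) that contains $\alpha_p$ is $\alpha_p$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
In both cases we give a complete intersection surface $Y$ with $\omega_Y=\OO_Y(1)$, and a derivation $D$ of
degree $0$ with $D^p=0$ that kills the equations of $Y$ and has no zero on $Y$.
Then $\pi:Y\to V'=Y/\alpha_p$ is an $\alpha_p$-torsor.
It is non-trivial because $h^0(\OO_Y)=1$, so $\alpha_p\subseteq\Pic(V')$.
By flatness, $V'$ is Gorenstein, and it is smooth below smooth points of $Y$.
We have $\omega_Y=\pi^*\omega_{V'}$, and $\pi_*\OO_Y$ is an iterated extension of $p$ copies of $\OO_{V'}$.
So passing to $V'$ divides $K^2$ and $\chi$ by $p$.
As $\alpha_p$ has no non-trivial characters, $H^0(2K_{V'})$ is the kernel of $D$ on $H^0(\OO_Y(2))$.
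\smallskip

\emph{Characteristic $2$.}
On $\PP(1,1,1,2,2)$ with coordinates $x_0,x_1,x_2,y_1,y_2$ put
\[
D=x_1\frac{\partial}{\partial x_2}+x_0^2\frac{\partial}{\partial y_1}+x_2^2\frac{\partial}{\partial y_2},
\qquad u=x_1y_1+x_0^2x_2 .
\]
Then $D^2=0$ and $Du=0$. Define
\[
Y:\qquad y_1^2=x_1u,\qquad y_2^2=x_0u .
\]
This surface misses the line $x_0=x_1=x_2=0$.
The derivation sends each of $y_1/x_0^2$, $x_2/x_1$ and $y_2/x_2^2$ to $1$, so it has no zero on $Y$.
From $K_Y^2=\chi(\OO_Y)=4$ we get $K_{V'}^2=\chi(\OO_{V'})=2$.

On the chart $x_1=1$, the invariants of $D$ form the polynomial ring in $a=x_0$, $w=x_2^2$, $u$ and
$v=y_2+x_2^3$. There $V'$ is given by
\[
u^2+u=a^4w,\qquad v^2+w^3=au .
\]
The differentials $du+a^4dw$ and $u\,da+a\,du+w^2dw$ are dependent only if $u=0$ and $w^2=a^5$.
On $V'$ this happens only at the origin.
On the curve $x_1=0$ of $Y$ we have $x_0x_2\neq0$ outside a finite set.
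At such points $d(x_1u)=x_0^2x_2\,dx_1$, while $d(x_0u)$ has $dx_2$-coefficient $x_0^3$, so $Y$ is smooth.
Hence the connected surface $V'$ has finitely many singular points and is normal.
Its function field is purely inseparable over $k(a,u)$, so it is unirational.

At the origin the first equation gives $u=a^4w+\cdots$.
With weights $1,2,3$ for $a,w,v$, the second equation has initial form $v^2+w^3$.
Let $\beta$ be the weighted blow-up.
Its exceptional curve $\Gamma=\{v^2+w^3=0\}\subset\PP(1,2,3)$ is integral of arithmetic genus $1$ and misses the
singular points of $\PP(1,2,3)$.
So near $\Gamma$ the surface $V$ is a hypersurface in a smooth threefold, and $\Gamma$ is Cartier.
We have $\Gamma^2=-1$, and the discrepancy is $(1+2+3-1)-6=-1$.

The kernel of $D$ in degree $2$ is spanned by $x_1^2$, $x_0x_1$, $x_0^2$, $x_2^2$, that is, by $1,a,a^2,w$.
The sections of $2K_V$ are the combinations of weight at least $2$, and these are spanned by $a^2$ and $w$.
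So Lemma \ref{criterion} applies with $d=1$.
\smallskip

\emph{Characteristic $3$.}
On $\PP^4$ with coordinates $x_0,x_1,x_2,y_0,y_1$ put
\[
D=x_0\frac{\partial}{\partial x_1}+x_1\frac{\partial}{\partial x_2}+y_0\frac{\partial}{\partial y_1},
\qquad c=x_0x_2+x_1^2 .
\]
Then $D^3=0$ and $Dc=0$. Define
\[
Y:\qquad x_2^3=y_0c,\qquad y_1^3=(x_0+y_0)c .
\]
This surface misses the zero locus $x_0=x_1=y_0=0$ of $D$.
From $K_Y^2=9$ and $\chi(\OO_Y)=6$ we get $K_{V'}^2=3$ and $\chi(\OO_{V'})=2$.

On the chart $x_0=1$, the invariants form the polynomial ring in $a=y_0$, $b=y_1-x_1y_0$, $c$ and $w=x_1^3$.
There $V'$ is given by
\[
w^2+ac=c^3,\qquad(1+a)c=b^3+a^3w .
\]
The differentials are $c\,da+a\,dc-w\,dw$ and $c\,da+(1+a)\,dc-a^3dw$.
If they are dependent at a point of $V'$, then $c=0$, hence $w=b=0$, and then $a=0$.
On the curve $x_0=0$ of $Y$ we have $c\neq0$ outside one point.
There $d(x_0c)=c\,dx_0$ and $d(y_0c)$ are independent, so $Y$ is smooth.
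Thus $V'$ is normal. It is unirational, since its function field is purely inseparable over $k(c,w)$.

At the origin the second equation eliminates $c$.
With weights $1,1,2$ for $a,b,w$, the function $c$ has weight $3$, and the first equation has initial form
$w^2+ab^3$.
This form defines an integral curve $\Gamma\subset\PP(1,1,2)$ of arithmetic genus $1$ that misses the vertex.
On the weighted blow-up, $\Gamma$ is Cartier with $\Gamma^2=-2$, and the discrepancy is $(1+1+2-1)-4=-1$.

The kernel of $D$ on quadrics is spanned by $x_0^2$, $x_0y_0$, $x_0y_1-x_1y_0$, $y_0^2$ and $c$, that is, by
$1,a,b,a^2,c$.
The combinations of weight at least $2$ are spanned by $a^2$ and $c$.
So Lemma \ref{criterion} applies with $d=2$.
\end{proof}

Only the group schemes of order $8$ are left.
Following the proof of Proposition \ref{nonvanishing}, we look for them among inseparable quotients of K3 surfaces.
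That such quotients can violate Kodaira vanishing for $K$ goes back to Ekedahl \cite{ek}.

\begin{Theorem}\label{eight}
Let $p=2$ and $0\leq i\leq3$.
There exists a numerical Godeaux surface with $\Pic^\tau\cong\alpha_{2^i}\times(\ZZ/2)^{3-i}$.
\end{Theorem}

\begin{proof}
On $\PP(1,1,1,3)$ with coordinates $x_0,x_1,x_2,w$ consider the derivation of degree $1$
\[
D=\ell_0^2\frac{\partial}{\partial x_0}+\ell_1^2\frac{\partial}{\partial x_1}
+\ell_2^2\frac{\partial}{\partial x_2}+\ell_3^4\frac{\partial}{\partial w},
\]
where the linear forms $\ell_j$ are given by the following table.
The last column spells out the condition $\ell^2=D\ell$ for $\ell=\sum m_jx_j$.
\[
\begin{array}{c|cccc|lll}
i&\ell_0&\ell_1&\ell_2&\ell_3&&&\\ \hline
0&x_0&x_1&x_2&x_0&m_0^2=m_0,&m_1^2=m_1,&m_2^2=m_2\\
1&0&x_1&x_2&x_0&m_0^2=0,&m_1^2=m_1,&m_2^2=m_2\\
2&0&x_0&x_2&x_1&m_0^2=m_1,&m_1^2=0,&m_2^2=m_2\\
3&0&x_0&x_1&x_2&m_0^2=m_1,&m_1^2=m_2,&m_2^2=0
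\end{array}
\]
In each row, the equations define $\alpha_{2^i}\times(\ZZ/2)^{3-i}$, and $\ell_1,\ell_2,\ell_3$ are
linearly independent.
Since $D$ sends each coordinate to a square, $D^2=0$.

Let $U$ be the complement of the vertex $[0:0:0:1]$.
A zero of $D$ on $U$ is a point with $(\ell_0^2,\ell_1^2,\ell_2^2,\ell_3^4)=\lambda(x_0,x_1,x_2,w)$.
Here $\lambda\neq0$, and after rescaling the coordinates $\lambda=1$.
The resulting equations have invertible Jacobian matrix, so $D$ has finitely many zeros on $U$.

For a cubic form $g(x_0,x_1,x_2)$ let $Z\subset U$ be the sextic defined by
\[
F=w^2+D(x_1x_2w)+g^2=w^2+(\ell_1^2x_2+\ell_2^2x_1)\,w+x_1x_2\ell_3^4+g^2 .
\]
Then $DF=0$. The partial derivatives
\[
F_w=\ell_1^2x_2+\ell_2^2x_1,\qquad F_{x_1}=\ell_2^2w+x_2\ell_3^4,\qquad F_{x_2}=\ell_1^2w+x_1\ell_3^4
\]
do not depend on $g$.
Their common zero locus in $U$ has dimension at most $1$: it lies over the plane cubic $F_w=0$, and $w$ is
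determined except over the point $\ell_1=\ell_2=0$.
For general $g$, the surface $Z$ avoids any given finite set.
So we may assume that $Z$ has isolated singularities and contains no zero of $D$.

The mixed second derivatives $\ell_1^2$, $\ell_2^2$, $\ell_3^4$ of $F$ have no common zero on $U$.
So at each singular point the quadratic part of the equation has non-zero polar form, and the singularity is of
type $A_n$.
As $\omega_Z\cong\OO_Z$ and $H^1(\OO_Z)=0$, the minimal resolution of $Z$ is a K3 surface.
In particular, $\Pic^\tau(Z)=0$.

Let $\pi:Z\to V$ be the quotient, with $\OO_V$ the kernel of $D:\OO_Z\to\OO_Z(1)$.
Locally there is a function $z$ such that $Dz$ generates $\OO_Z(1)$.
Since $D^2=0$, we get $\OO_Z=\OO_V\oplus\OO_Vz$ with $z^2\in\OO_V$.
Moreover, $D$ identifies $L=\pi_*\OO_Z/\OO_V$ with the kernel of $D$ on $\OO_Z(1)$.
Thus $\pi^*L=\OO_Z(1)$, and $D$ is the operator of Lemma \ref{descent}.
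By that lemma, $\Pic^\tau(V)$ is the group scheme in the table.

By flatness, $V$ is normal and Gorenstein.
From $\OO_Z\cong\omega_Z=\pi^*(\omega_V\otimes L^{-1})$ we see that $K_V\equiv L$ is ample with $K_V^2=1$.
Also $2=\chi(\OO_Z)=\chi(\OO_V)+\chi(L)=2\chi(\OO_V)$.
By Lemma \ref{rdp}, $V$ has only rational double points.
So it is the canonical model of a numerical Godeaux surface with the required Picard scheme.
\end{proof}

\end{document}
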